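\documentclass[acmsmall,nonacm]{acmart}
\usepackage{amsmath}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\DontPrintSemicolon
\SetKwProg{Fn}{function}{}{}
\SetKwFor{RepTimes}{repeat}{times}{end}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\para}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\post}{\mathsf{post}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\low}{\mathsf{low}}
\newcommand{\round}{\mathsf{round}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\Est}{\mathsf{Est}}
\newcommand{\Trial}{\mathtt{Trial}}
\newcommand{\Pick}{\mathtt{Pick}}
\newcommand{\Union}{\mathtt{Union}}
\newcommand{\Sweep}{\mathtt{Sweep}}
\newcommand{\Walk}{\mathtt{Walk}}
\newcommand{\Resample}{\mathtt{Resample}}
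\newcommand{\Collect}{\mathtt{Collect}}
\newcommand{\Visit}{\mathtt{Visit}}
\newcommand{\Build}{\mathtt{Build}}

\begin{document}

\title{A Subcubic FPRAS for \#NFA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \#NFA problem asks how many words of length $n$ are accepted by a
non-deterministic finite automaton with $m$ states. The problem is \#P-hard but
has a fully polynomial randomized approximation scheme (FPRAS). For tolerance
$\eps$ and constant confidence, the scheme of Meel, Chakraborty and Mathur takes
time $\Ot((m^2n^{10}+m^3n^6)\eps^{-4})$. The fastest known scheme, due to Meel and
de Colnet, takes time $\Ot(m^3n^2\eps^{-2})$.

We give an FPRAS that runs in time
$\Ot\big((m+\eps^{-2})(m^{\omega-1}n^{3/2}+mn^2)\big)$, where $\omega\le 2.372$ is
a matrix multiplication exponent. With schoolbook multiplication ($\omega=3$) the
saving is already a factor $\min(m,\eps^{-2})\cdot\min(m,\sqrt n)$, up to
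logarithms. The scheme stores only $\Ot(\sqrt n)$ samples per state and length,
whatever the tolerance. These are too few to count with directly, but they can
steer backward walks whose importance weights cancel the error in the samples.
We also give, for every fixed $L$, an FPRAS that runs in time
$\Ot\big(n^{O(L)}(m^{2+1/L}+m^2\eps^{-2})\big)$ without fast matrix
multiplication. For short words this is almost linear in the size of the
transition table.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about the running time needed to approximate the following problem.
\begin{description}
\item[\quad\#NFA:] The input is an NFA $\aut$ with $m$ states over
$\Sigma=\{0,1\}$ and a length $n\ge1$ in unary. The output is the number $Z$ of
words in $\Sigma^n$ that $\aut$ accepts.
\end{description}
Several counting tasks reduce to \#NFA so cheaply that the counting algorithm
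determines their cost.

\para{Probabilistic Query Evaluation}
The probability of a self-join-free path query on a tuple-independent database can
be read off from a \#NFA instance~\cite{vBM23}. The same holds for one-way path
queries on suitable classes of probabilistic graphs~\cite{AvBM24}.

\para{Regular Path Queries}
The paths of a given length in a graph database that match a regular expression are
counted by a product of the graph with an automaton for the
expression~\cite{ACJR21}. Here $m$ grows with the database, while $n$ may be small.

\smallskip
Exact counting is \#P-hard~\cite{AJ93}. The first FPRAS was found by Arenas,
Croquevielle, Jayaram and Riveros~\cite{ACJR21}. It was sped up by Meel,
Chakraborty and Mathur~\cite{MCM24}, and again by Meel and de Colnet~\cite{MdC25},
who obtained time $O(m^3n^2\log(mn)\,\eps^{-2}\log(1/\delta))$ for tolerance $\eps$
and failure probability $\delta$. A recent extension to symbolic
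automata~\cite{MMdC26} matches this bound and reports it as the best known.
We give two faster schemes. For constant $\delta$ the bounds compare as follows.

\begin{center}
\begin{tabular}{ll}
\hline
Arenas et al.~\cite{ACJR21} & $\Ot(m^{17}n^{17}\eps^{-14})$\\
Meel, Chakraborty and Mathur~\cite{MCM24} & $\Ot((m^2n^{10}+m^3n^6)\eps^{-4})$\\
Meel and de Colnet~\cite{MdC25} & $\Ot(m^3n^2\eps^{-2})$\\
Theorem~\ref{thm:main} & $\Ot\big((m+\eps^{-2})(m^{\omega-1}n^{3/2}+mn^2)\big)$\\
Theorem~\ref{thm:short}, for every fixed $L$ &
 $\Ot\big(n^{O(L)}(m^{2+1/L}+m^2\eps^{-2})\big)$\\
\hline
\end{tabular}
\end{center}

\noindent
Here $\Ot$ hides powers of $\log(mn/\eps)$, of which our bounds have more than that
of~\cite{MdC25}. The constant $\omega\in[2,3]$ is any number such that Boolean
$m\times m$ matrices can be multiplied in time $O(m^\omega)$. One may take
$\omega=2.372$~\cite{ADVXXZ25}.

Up to logarithms, Theorem~\ref{thm:main} improves on~\cite{MdC25} by the factor
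\[
\min(m,\eps^{-2})\cdot\min\big(m,\;m^{3-\omega}\sqrt n\big),
\]
which is at least $m^{0.62}$ for all $n$ and $\eps$. For constant $\eps$ and
$n=m^{o(1)}$, Theorem~\ref{thm:short} brings the exponent of $m$ arbitrarily close
to $2$. It cannot go below $2$, because emptiness may hinge on any one of
$\Omega(m^2)$ entries of the transition table.

\subsection{Overview of our FPRAS}

All schemes for \#NFA process the lengths $0,1,\dots,n$, which we call layers, and
keep samples at each layer. In~\cite{ACJR21,MCM24} every sample is generated
afresh, from its last letter to its first, using estimates of unions of languages.
In~\cite{MdC25} the samples of a layer are extended by one letter and then thinned.
With $k$ samples per state, each thinning adds relative variance about $1/k$, so
$k$ must be about $n/\eps^2$. We use both kinds of sampling, and let each correct
the other.

The gain comes from a difference in cost. Moving $k$ samples per state across a
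layer takes time $km^3$ by the schoolbook method. Consulting them, to estimate one
union within relative error $1/\sqrt k$, takes time only $\Ot(km)$. So we move few
samples and consult them often. We cut the layers into blocks of length
$t\approx\sqrt n$ and maintain two properties.

\begin{description}
\item[(Inv-1)] Inside a block we extend and thin with $k=\Ot(t)$. The result is a
\emph{guide}. A backward walk steered by the guide produces all but a negligible
part of the words with nearly the right probability.
\item[(Inv-2)] At the end of a block we start $r$ backward walks from every state
and weight each result by the inverse of its probability. The result is a
\emph{checkpoint}, from which the next block starts. Relative to the previous
checkpoint it has negligible bias and error $\Ot(1/\sqrt r)$, independently of $t$.
\end{description}

Error now accumulates once per block, so $r=\Ot(n/t)$ keeps all checkpoints within
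a constant factor of the truth. The tolerance matters only in a final backward pass
from the accepting states. That pass has a single target in place of $m$, which is
why $m$ and $\eps^{-2}$ are added in our bound.

The second scheme lowers the cost of moving a sample. If many transitions into a
state matter, then its predecessors can be sampled together as one group. We use
this to sort the transitions into $L$ levels. Level $j$ has $O(m^{1+j/L})$
transitions and is served by $O(m^{1-(j-1)/L})$ groups. A sample follows only the
transitions up to its own level. It may then miss another run on the same word, but
this overcounts by a factor of at most $(n+1)^L$, and such counts are good enough to
steer a backward search.

\para{Ideas taken from earlier work}
Backward sampling through unions of state languages is from~\cite{ACJR21,MCM24}, and
correcting by the probability of the generated word goes back
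to~\cite{Knuth75,JVV86}. Reusing samples, and updating their reachable sets by
matrix products, is from~\cite{MdC25}. Lemma~\ref{lem:low}(b) below extends a
counting lemma of~\cite{MdC25} from single states to sets. Our union estimator is an
unbiased variant of that of Karp, Luby and Madras~\cite{KLM89}. The thinning rule is
a form of sensitivity sampling~\cite{LS10}, and the backward passes are branching
particle methods in the spirit of~\cite{AV94}. That crude counts can be boosted to
accurate ones is a principle of Sinclair and Jerrum~\cite{SJ89}. To our knowledge,
the block structure and the division of transitions into levels are new.

\para{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:fpras} presents the
algorithms with their guarantees, and Section~\ref{sec:analysis} contains the
proofs. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

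\para{NFA and words}
Let $\aut=(Q,I,\Delta,F)$, with $I,F\subseteq Q$ and
$\Delta\subseteq Q\times\Sigma\times Q$. The empty word is $\lambda$. For
$R,P\subseteq Q$ and a word $v$, let $\post(R,v)$ be the set of states reachable
from $R$ by reading $v$, and let $\pre(P,v)$ be the set of states from which $P$ is
reachable by reading $v$. Thus $\post(R,v)$ meets $P$ exactly when $R$ meets
$\pre(P,v)$. Let $\ext_\ell(R,P)$ be the number of $v\in\Sigma^\ell$ for which this
happens. We assume $Z>0$, which can be tested in time $O(nm^2)$.

\para{Cost model}
Arithmetic operations, comparisons and biased coin flips have unit cost. For
$x\ge0$, $\round(x)$ is the random integer in $\{\lfloor x\rfloor,\lceil x\rceil\}$
with mean $x$. An \emph{image} is a set $\post(R,b)$ or $\pre(R,b)$ for a letter
$b$. Put
\[
\tau=\min(m+|\Delta|,\;m^{\omega-1}).
\]
A batch of $B$ images can be computed in time $O((B+m)\tau)$, either one at a time
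or by stacking the sets as rows of $m\times m$ matrices.

\para{Probability}
Let $0<\eps\le1$, let $N=N_0+mn/\eps$ for a large constant $N_0$, and let
$\Lambda=\lceil\ln^2N\rceil$. A quantity is \emph{negligible} if it is
$e^{-\Omega(\Lambda)}$. It stays negligible after taking a square root or
multiplying by $\poly(N)$. An event holds \emph{whp} if it fails with negligible
probability. All integer parameters below are at most $\poly(N)$.

A random variable $X$ is \emph{$\beta$-granular} if it is a nonnegative constant
plus a sum of independent variables with values in $[0,\beta]$. Such an $X$ has
variance at most $\beta\,\E X$. For $\mu\ge\E X$ and $0<\theta\le1$, the Chernoff
bound gives
\begin{equation}\label{eq:chernoff}
\Pr[\,|X-\E X|>\theta\mu\,]\le 2\exp\big(-\theta^2\mu/(3\beta)\big).
\end{equation}

It suffices to give algorithms that are correct with probability $0.9$ and that meet
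the time bound in expectation, outside an event of negligible probability. We then
abort any run that takes ten times as long and return the median of
$O(\log(1/\delta))$ runs. We call this \emph{amplification}.

\subsection{Summaries and Steady Ratios}

A \emph{summary} $S$ is a finite list of \emph{entries} $(R,x)$, with $R\subseteq Q$
and weight $x>0$. Entries with $R=\emptyset$ are discarded. Write $S(P)$ for the
total weight of the entries whose set meets $P$, and $S(q)$ for $S(\{q\})$. The
summary $S^{+\ell}$ has an entry $(\post(R,v),x)$ for every $(R,x)\in S$ and
$v\in\Sigma^\ell$. Hence
\begin{equation}\label{eq:dual}
S^{+\ell}(P)=\sum_{v\in\Sigma^\ell}S(\pre(P,v))=\sum_{(R,x)\in S}x\cdot\ext_\ell(R,P).
\end{equation}
Let $f_0=\{(I,1)\}$ and $f_\ell=f_0^{+\ell}$. Then $f_\ell(P)$ is the number of words
of length $\ell$ that reach $P$, and $Z=f_n(F)$. For nonempty $R$, let
$\low_S(R)=\min_{q\in R}S(q)$.

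\begin{lemma}\label{lem:low}
Every summary $S$ satisfies
\begin{enumerate}
\item[(a)] $\sum_{(R,x)\in S}x/\low_S(R)\le m$;
\item[(b)] $\low_S(R)\cdot\ext_\ell(R,P)\le S^{+\ell}(P)$ for all $\ell$, $P$ and
nonempty $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), use $1/\low_S(R)\le\sum_{q\in R}1/S(q)$ and exchange the sums. For (b), each
$v$ counted by $\ext_\ell(R,P)$ has a state of $R$ in $\pre(P,v)$. It therefore
contributes at least $\low_S(R)$ to the first sum in~\eqref{eq:dual}.
\end{proof}

A random variable $Y\ge0$ is \emph{$\eta$-steady} if $|\E Y-1|$ and
$\Pr[|Y-1|>\eta]$ are negligible and $\E Y^2\le\poly(N)$. A convex combination of two
$\eta$-steady variables is $\eta$-steady. Our steady variables are ratios of an
estimate to its target. When the target is $0$ the estimate will be $0$ too, and we
read the ratio as $1$.

\begin{lemma}\label{lem:product}
Let $\eta\ge1/\poly(N)$ and $t\eta^2\le1/4$. Suppose that each of $Y_1,\dots,Y_t$ is
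$\eta$-steady conditioned on any history of the preceding steps. Then whp
$\prod_iY_i=e^{\pm O(\eta\sqrt{t\Lambda})}$.
\end{lemma}
\begin{proof}
Let $\xi_i=Y_i-1$ if $|Y_i-1|\le\eta$, and $\xi_i=0$ otherwise. By Cauchy--Schwarz,
the conditional mean of $\xi_i$ is negligible. Azuma's inequality then gives
$|\sum_i\xi_i|=O(\eta\sqrt{t\Lambda})$ whp. Also, whp $Y_i=1+\xi_i$ for all $i$, in
which case $\sum_i|\ln Y_i-\xi_i|\le t\eta^2\le\eta\sqrt t$.
\end{proof}

\section{Two Faster Schemes}\label{sec:fpras}

We describe three subroutines, then the main algorithm, and finally the algorithm
for short words. The guarantees of the subroutines concern a \emph{fixed} set or
word. We never claim that they hold for all sets at once.

\subsection{Approximating Unions}

Algorithm~\ref{alg:union} estimates $S(P)$ and samples the entries that meet $P$. We
store sets as bit vectors and keep, for each state, the prefix sums of the weights
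of the entries containing it. This takes $O(m)$ time per entry. After $O(m)$ further
time for a given $P$, the two weighted choices in $\Trial$ are binary searches.
Write $D=\sum_{q\in P}S(q)$, so that $S(P)\le D\le mS(P)$.

\begin{algorithm}[ht]
\caption{Approximating and sampling a union}\label{alg:union}
\Fn{$\Trial(S,P)$}{
 choose $q\in P$ with probability $S(q)/D$\;
 choose an entry $(R,x)$ with $q\in R$, with probability $x/S(q)$\;
 draw uniform states of $Q$, with replacement, until one lies in $R\cap P$\;
 \emph{accept} the entry if the last state drawn is $q$\;
}
\Fn{$\Pick(S,P)$}{
 run trials until one accepts, and \Return its entry\;
}
\Fn{$\Union_k(S,P)$}{
 \lIf{$D=0$}{\Return $0$}
 run trials until they have made at least $km$ draws in total; let $\nu$ be the number of trials\;
 run $\nu$ fresh trials and \Return $\frac{D}{m\nu}\cdot(\text{their total number of draws})$\;
}
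\end{algorithm}

\begin{theorem}\label{thm:union}
Let $S(P)>0$ and $k\ge\Lambda$.
\begin{enumerate}
\item A trial accepts each entry $(R,x)$ that meets $P$ with probability $x/D$, and
takes expected time $\Ot(mS(P)/D)$. $\Pick$ returns each such entry with probability
$x/S(P)$, in expected time $\Ot(m)$.
\item $\Union_k$ takes expected time $\Ot(km)$. Its output is positive and has mean
$S(P)$, and its ratio to $S(P)$ is $\sqrt{\Lambda/k}$-steady.
\end{enumerate}
\end{theorem}

\subsection{Guided Sampling Subroutine}

In Algorithm~\ref{alg:walk}, $\Sweep$ builds a guide for $t$ layers from a summary
$S$. $\Walk$ uses the guide to generate a word of length $t$ from right to left, and
reports the probability of the choices it made.

\begin{algorithm}[ht]
\caption{Building and following a guide}\label{alg:walk}
\Fn{$\Sweep_k(S,t)$}{
 $S_0\gets S$\;
 \For{$i=1,\dots,t$}{
  $U\gets S_{i-1}^{+1}$; \ $S_i\gets\emptyset$\;
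  \ForEach{$(R,x)\in U$}{
   $p\gets\min(1,\,kx/\low_U(R))$; with probability $p$, append $(R,x/p)$ to $S_i$\;
  }
 }
 \Return $\Gamma=(S_0,\dots,S_t)$\;
}
\Fn{$\Walk_k(\Gamma,P)$}{
 $v\gets\lambda$; \ $\varphi\gets1$\;
 \For{$i=t,\dots,1$}{
  $z_b\gets\Union_k(S_{i-1},\pre(P,b))$ for $b=0,1$\;
  \lIf{$z_0+z_1=0$}{fail}
  choose $b$ with probability $z_b/(z_0+z_1)$\;
  $v\gets bv$; \ $P\gets\pre(P,b)$; \ $\varphi\gets\varphi\cdot z_b/(z_0+z_1)$\;
 }
 \Return $(v,P,\varphi)$\;
}
\end{algorithm}

For the analysis, imagine that each walk draws in advance the two answers of
$\Union$ for every suffix that it might reach. Call these answers its \emph{table}.
Given the guide, different walks have independent tables. Given the guide and the
table, the walk returns $v\in\Sigma^t$ with some probability $\varphi(v)$, and when
it does so the number it reports is $\varphi(v)$.

\begin{theorem}\label{thm:walk}
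Let $k\ge t\Lambda^3$. Fix $S$, $P$, $\ell$ and $v\in\Sigma^t$, and write
$a\approx b$ for $a=e^{\pm O(\Lambda^{-1/2})}\,b$.
\begin{enumerate}
\item For $i\ge1$, the expected number of entries of $S_i$ is at most $km$.
\item $S_t^{+\ell}(P)$ has mean $S^{+(t+\ell)}(P)$, and whp
$S_t^{+\ell}(P)\approx S^{+(t+\ell)}(P)$.
\item If $S(\pre(P,v))>0$, then whp over the guide and the table of a walk from $P$,
\[
\varphi(v)\approx S(\pre(P,v))\,/\,S^{+t}(P).
\]
\end{enumerate}
\end{theorem}

\subsection{Resampling Subroutine}

Algorithm~\ref{alg:resample} produces a summary $S'$ that stands in for $S^{+t}$ and
has at most $rm$ entries. The \emph{leader} of a nonempty set $R$ is the state
$q\in R$ that minimizes $S_t(q)$, with ties broken by a fixed order. An entry is kept
only if it was generated from its leader, so overlaps are not counted twice.

\begin{algorithm}[ht]
\caption{Computing a checkpoint}\label{alg:resample}
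\Fn{$\Resample_{k,r}(\Gamma)$}{
 $S'\gets\emptyset$\;
 \ForEach{$q\in Q$}{
  \RepTimes{$r$}{
   $(v,P',\varphi)\gets\Walk_k(\Gamma,\{q\})$; if the walk fails, skip this attempt\;
   $(R,x)\gets\Pick(S_0,P')$; \ $R'\gets\post(R,v)$; \ $W\gets\Union_k(S_0,P')/\varphi$\;
   \lIf{$q$ is the leader of $R'$ and $W\le2S_t(q)$}{append $(R',W/r)$ to $S'$}
  }
 }
 \Return $S'$\;
}
\end{algorithm}

\begin{theorem}\label{thm:resample}
Let $k\ge t\Lambda^3$, $r\ge\Lambda$ and $S'=\Resample_{k,r}(\Sweep_k(S,t))$. For all
fixed $S$, $P$ and $\ell$, the ratio $(S')^{+\ell}(P)/S^{+(t+\ell)}(P)$ is
$2\sqrt{\Lambda/r}$-steady.
\end{theorem}

\subsection{Main Algorithm}

Algorithm~\ref{alg:main} has a forward pass, which computes guides $\Gamma_j$ and
checkpoints $C_j$, and a backward pass. The backward pass maintains a list of
\emph{particles} $(P,y)$. Each stands for a suffix $u$ with $P=\pre(F,u)$ and has
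weight $y$. The checkpoints decide how many children a particle gets, and the guides
decide where the children go.

\begin{algorithm}[ht]
\caption{Estimating $Z$, with block length $t\in\{1,\dots,n\}$}\label{alg:main}
$J\gets\lceil n/t\rceil$; \ $\ell_j\gets\min(jt,n)$ for $0\le j\le J$\;
$k\gets t\Lambda^3$; \ $r\gets J\Lambda^3$; \ $K\gets\lceil200J/\eps^2\rceil$; \ $C_0\gets f_0$\;
\For{$j=1,\dots,J$}{
 $\Gamma_j\gets\Sweep_k(C_{j-1},\ell_j-\ell_{j-1})$; \ $C_j\gets\Resample_{k,r}(\Gamma_j)$\;
}
$\hat Z\gets C_J(F)$; \ $B_J\gets\{(F,1)\}$\;
\lIf{$\hat Z=0$}{\Return $0$}
\For{$j=J,\dots,1$}{
 $B_{j-1}\gets\emptyset$\;
 \ForEach{$(P,y)\in B_j$}{
  $z\gets\Union_k(C_j,P)$\;
  \RepTimes{$\round(Kyz/\hat Z)$}{
   $(v,P',\varphi)\gets\Walk_k(\Gamma_j,P)$\;
   unless the walk fails, append $\big(P',\,\hat Z/(Kz\varphi)\big)$ to $B_{j-1}$\;
  }
 }
}
\Return $B_0(I)$\;
\end{algorithm}

\begin{theorem}\label{thm:main}
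With $t=\lceil\sqrt n\rceil$ and after amplification, Algorithm~\ref{alg:main}
returns $\Est$ such that $\Pr[\,|\Est-Z|\le\eps Z\,]\ge1-\delta$. Its running time is
\[
\Ot\Big((m+\eps^{-2})\,\big(\tau n^{3/2}+mn^2\big)\,\log(1/\delta)\Big),
\qquad\text{where }\tau=\min(m+|\Delta|,\,m^{\omega-1}).
\]
\end{theorem}

\subsection{An Algorithm for Short Words}

Fix an integer $L\ge1$ and put $\kappa=(n+1)^L$. In this subsection and in
Section~\ref{sec:shortproof}, constants may depend on $L$. A \emph{scale} for
$P\subseteq Q$ at layer $i$ is a number $a_i(P)$ with
\[
f_i(P)/(16\kappa)\le a_i(P)\le f_i(P).
\]
The algorithm computes scales for all single states and for $F$, one layer at a time.

\para{Hubs and levels}
Suppose the scales at layer $i$ are known. For each letter $b$ and each
$j\in\{1,\dots,L\}$ we perform \emph{scan $j$}. It starts with no state marked and
visits the states $q$ in nondecreasing order of $a_i(q)$. If $q$ has at least
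$m^{(j-1)/L}$ unmarked $b$-predecessors, then $q$ becomes a \emph{$(j,b)$-hub}, and
these predecessors form its \emph{group} and are marked. Otherwise the scan
\emph{misses} the $b$-transitions from these predecessors to $q$.

The \emph{level} of a transition at layer $i$ is the least $j\in\{1,\dots,L-1\}$ such
that scan $j+1$ misses it, or $L$ if there is none. For given $j$ and $b$, a set $R$
\emph{belongs} to the first $(j,b)$-hub whose group it meets, if any.

\para{The recurrence}
We write $\post_i^{\le j}$, $\pre_i^{\le j}$ and $\post_i^{=j}$ for images that use
only the transitions of the indicated levels at layer $i$. Let $\step_i^{\le j}S$ and
$\step_i^{=j}S$ be the corresponding versions of $S^{+1}$, and let $\uplus$ denote
concatenation of lists. Put $H_0^j=O_0^j=f_0$, and for $i\ge1$,
\begin{align}
V_i^j&=\step_i^{=j}H_{i-1}^j &&(1\le j\le L),\label{eq:V}\\
O_i^j&=\biguplus_{j'>j}V_i^{j'},\qquad
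H_i^j=\big(\step_i^{\le j}H_{i-1}^j\big)\uplus O_i^j &&(0\le j\le L).\label{eq:H}
\end{align}
Thus $H^j$ follows transitions of level at most $j$, and it receives new entries
whenever a transition of higher level is taken. Note that $H_i^0=O_i^0$ and
$H_i^L=f_i$.

Algorithm~\ref{alg:short} replaces the right side of~\eqref{eq:V} by a weighted
sample of it. It stores the summaries $O_i^j$. The summaries $H_i^j$ are still
defined by~\eqref{eq:H} but are never written down. The procedure
$\Collect(j,\ell,G,a,K)$ samples the entries of $H_\ell^j$ that meet $G$.

\begin{algorithm}[ht]
\caption{Estimating $Z$ with $L$ levels of transitions}\label{alg:short}
\Fn{$\Collect(j,\ell,G,a,K)$}{
 call $\Visit(\lambda,G,1)$, defined as follows\;
 \Fn{$\Visit(v,P,y)$}{
  $i\gets\ell-|v|$; \ $g\gets\Union_{\Lambda^3}(O_i^0,P)$; \ $c\gets\round(Kyg/a)$\;
  \lIf{$c=0$}{\Return}
  $\rho\gets a/(Kg)$; \ $D\gets\sum_{q\in P}O_i^j(q)$; \ $d\gets\lceil D/g\rceil$\;
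  \RepTimes{$c\cdot d$}{
   \If{$\Trial(O_i^j,P)$ accepts an entry $(R,x)$}{
    advance $R$ along $v$ by $\post_{i+1}^{\le j},\dots,\post_\ell^{\le j}$; output it with weight $\rho D/d$\;
   }
  }
  \lIf{$i>0$}{call $\Visit(bv,\pre_i^{\le j}(P,b),c\rho)$ for $b=0,1$}
 }
}
\Fn{$\Build(\ell)$}{
 empty all $V_i^j$; \ $K\gets n^4\kappa^2\Lambda$\;
 \For{$i=1,\dots,\ell$}{
  \ForEach{$j$, $b$ and $(j,b)$-hub $h$ of layer $i$ with $a_i(h)>0$}{
   \ForEach{$(R,x)$ output by $\Collect(j,\,i-1,\,\text{group of }h,\,a_i(h),\,K)$}{
    \lIf{$R$ belongs to $h$}{append $(\post_i^{=j}(R,b),x)$ to $V_i^j$}
   }
  }
 }
}
\For{$\ell=1,\dots,n$}{
 $\Build(\ell-1)$\;
 $a_\ell(P)\gets\frac1{4\kappa}\sum_b\Union_{\Lambda^3}(O_{\ell-1}^0,\pre(P,b))$ for $P=F$ and every singleton $P$\;
 compute the hubs and levels of layer $\ell$\;
}
$\Build(n)$\;
\Return the total weight output by $\Collect(L,\,n,\,F,\,a_n(F),\,n^4\kappa^2\Lambda/\eps^2)$\;
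\end{algorithm}

Each call to $\Build$ starts from scratch with fresh randomness. This is needed
because the levels depend on earlier samples, and the analysis treats the levels as
fixed.

\begin{theorem}\label{thm:short}
For every fixed $L\ge1$ and after amplification, Algorithm~\ref{alg:short} returns
$\Est$ such that $\Pr[\,|\Est-Z|\le\eps Z\,]\ge1-\delta$. It uses no fast matrix
multiplication, and its running time is
\[
\Ot\Big(n^{O(L)}\,\big(m^{2+1/L}+m^2\eps^{-2}\big)\,\log(1/\delta)\Big).
\]
\end{theorem}

Together, the two theorems give time $\Ot(m^{3-c}n^2\eps^{-2})$ for an absolute
constant $c>0$ and all $n$, without fast matrix multiplication. Indeed, let $n^C$ be
the first factor in Theorem~\ref{thm:short} for $L=2$. Use that theorem if
$n\le m^{1/(4C)}$, and Theorem~\ref{thm:main} with $\omega=3$ otherwise.

\section{Technical Analysis}\label{sec:analysis}

\subsection{Correctness of Algorithm~\ref{alg:union}}

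\begin{proof}[Proof of Theorem~\ref{thm:union}]
(1) A trial chooses the entry $(R,x)$ with probability $x|R\cap P|/D$. The last draw
is uniform on $R\cap P$, so the entry is accepted with probability $x/D$. Given the
entry, the number $T$ of draws is geometric with parameter $p=|R\cap P|/m\ge1/m$.
Hence
\[
\mu:=\E T=mS(P)/D\in[1,m].
\]
$\Pick$ runs $D/S(P)$ trials in expectation. By Wald's identity it makes $m$ draws in
expectation.

(2) The first stage makes at most $km+m$ draws in expectation, because geometric
variables are memoryless. By Wald's identity this expectation equals $\mu\,\E\nu$,
which is also the expected number of draws in the second stage. This proves the time
bound.

The ratio $Y$ of the output to $S(P)$ is the average of $\nu$ fresh copies of
$T/\mu$. So $Y>0$ and $\E Y=1$. The $j$th moment of a geometric variable is at most
$j!/p^j$. Therefore $\E T^j\le j!\,m^{j-1}\mu$, and in particular $\E Y^2\le2m$.

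We use Bernstein's inequality in the following form~\cite[Section~2.8]{BLM13}. If
$X_i$ are independent and $\sum_i\E|X_i|^j\le\frac{j!}{2}\,w\,c^{j-2}$ for all
$j\ge2$, then $\sum_iX_i$ is at distance at least $s$ from its mean with probability
at most $2\exp(-s^2/(2w+2cs))$. For $\nu'$ copies of $T$, take $w=2\nu'm\mu$ and
$c=m$. For $\theta\le1$ we get
\begin{equation}\label{eq:bern}
\Pr\big[\,|T_1+\dots+T_{\nu'}-\nu'\mu|\ge\theta\nu'\mu\,\big]
\le2\exp\big(-\theta^2\nu'\mu/(6m)\big).
\end{equation}
Let $\nu_0=\lfloor km/(2\mu)\rfloor$, so that $\nu_0\mu\ge km/4$. If $\nu\le\nu_0$,
then the first $\nu_0$ trials make at least $2\nu_0\mu$ draws. By~\eqref{eq:bern} this
has negligible probability. Otherwise $\nu\mu\ge km/2$, and~\eqref{eq:bern} applied
to the second stage gives $\Pr[|Y-1|>\sqrt{\Lambda/k}]\le2e^{-\Lambda/12}$.
\end{proof}

\subsection{Correctness of Algorithm~\ref{alg:walk}}

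\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Part (1) follows from Lemma~\ref{lem:low}(a). For the other parts put
$\eta=\sqrt{\Lambda/k}$, so that $\eta\sqrt{t\Lambda}\le\Lambda^{-1/2}$.

Condition on $S_0,\dots,S_{i-1}$, let $U=S_{i-1}^{+1}$, and fix any $\ell'$ and $P'$.
An entry of $U$ with $p<1$ adds either $0$ or $\low_U(R)\,\ext_{\ell'}(R,P')/k$ to
$S_i^{+\ell'}(P')$. By Lemma~\ref{lem:low}(b) this is at most $U^{+\ell'}(P')/k$. So
the ratio
\begin{equation}\label{eq:onestep}
S_i^{+\ell'}(P')\,/\,S_{i-1}^{+(\ell'+1)}(P')
\end{equation}
is $(1/k)$-granular with mean $1$. By~\eqref{eq:chernoff} it is $\eta$-steady.

(2) Multiply the ratios~\eqref{eq:onestep} for $P'=P$ and $\ell'=t+\ell-i$, over
$i=1,\dots,t$. The product telescopes, and Lemma~\ref{lem:product} applies.

(3) Let $P_i=\pre(P,v_{i+1}\cdots v_t)$. These sets are not random. Let $z_{i,0}$ and
$z_{i,1}$ be the answers in the table that are used at step $i$ on the way to $v$.
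Define
\[
Y_i=\frac{z_{i,v_i}}{S_{i-1}(P_{i-1})},\qquad
Y_i'=\frac{z_{i,0}+z_{i,1}}{S_{i-1}^{+1}(P_i)},\qquad
Y_i''=\frac{S_i(P_i)}{S_{i-1}^{+1}(P_i)}.
\]
Given the guide, the $Y_i$ are independent and $\eta$-steady, by
Theorem~\ref{thm:union}. So are the $Y_i'$, each of which is a convex combination of
two such ratios by~\eqref{eq:dual}. The $Y_i''$ are of the form~\eqref{eq:onestep}.
By Lemma~\ref{lem:product}, whp each of the three sequences has product $\approx1$.
Since $S_0(P_0)>0$ and $S_{i-1}^{+1}(P_i)\ge S_{i-1}(P_{i-1})$, induction on $i$ shows
that all denominators are then positive. Therefore
\[
\varphi(v)=\prod_{i=1}^t\frac{z_{i,v_i}}{z_{i,0}+z_{i,1}}
=\prod_{i=1}^t\frac{Y_iY_i''}{Y_i'}\cdot\frac{S_{i-1}(P_{i-1})}{S_i(P_i)}
\approx\frac{S(P_0)}{S_t(P)}.
\]
Finally, $S_t(P)\approx S^{+t}(P)$ whp, by part (2).
\end{proof}

\subsection{Correctness of Algorithm~\ref{alg:resample}}

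\begin{proof}[Proof of Theorem~\ref{thm:resample}]
Let $M=S^{+(t+\ell)}(P)$ and $Y=(S')^{+\ell}(P)/M$. Every set in $S'$ occurs in
$S^{+t}$, so we may assume $M>0$.

\emph{The mean.} An entry $\alpha$ of $S^{+t}$ comes from an entry $(R,x_\alpha)$ of
$S$ and a word $v$, and its set is $R_\alpha=\post(R,v)$. Given the guide, only the
$r$ attempts from the leader $q$ of $R_\alpha$ can append $\alpha$.

Consider one such attempt and put $P'=\pre(\{q\},v)$. Draw in advance its table and
the last answer of $\Union$ that it would use on the word $v$. Write that answer as
$A\cdot S(P')$, so that $A$ has conditional mean $1$. The attempt generates $\alpha$
with probability $\varphi(v)\,x_\alpha/S(P')$, and then $W=A\,S(P')/\varphi(v)$. So the
expected total weight appended for $\alpha$ is $x_\alpha\pi_\alpha$, where
\[
\pi_\alpha=\E[A\cdot\mathbf 1_{\mathcal E}\mid\Gamma]\le1,
\qquad \mathcal E=\{\varphi(v)>0\text{ and }W\le2S_t(q)\}.
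\]
For each \emph{fixed} $q\in R_\alpha$, Theorems~\ref{thm:union} and~\ref{thm:walk}
show that whp $\varphi(v)>0$ and $W\approx S^{+t}(q)\approx S_t(q)$. A union bound
over $q\in R_\alpha$ covers the leader, so $\mathcal E$ holds whp. By Cauchy--Schwarz,
$\E[1-\pi_\alpha]=\E[A\cdot\mathbf 1_{\neg\mathcal E}]$ is negligible, uniformly in
$\alpha$. Now
\[
\E[Y\mid\Gamma]=\sum_\alpha\frac{x_\alpha\,\ext_\ell(R_\alpha,P)}{M}\,\pi_\alpha
\]
is a fixed convex combination of the $\pi_\alpha$. Hence $1-\E Y$ is negligible. By
Markov's inequality, whp the nonnegative quantity $1-\E[Y\mid\Gamma]$ is negligible
too.

\emph{The spread.} Given $\Gamma$, the attempts are independent. An attempt that
appends $(R',W/r)$ has $W\le2\,\low_{S_t}(R')$. By Lemma~\ref{lem:low}(b) it adds at
most $\beta=2S_t^{+\ell}(P)/(rM)$ to $Y$. So $Y$ is $\beta$-granular given $\Gamma$.
By Theorem~\ref{thm:walk}(2), $\E\beta=2/r$ and whp $\beta\le4/r$. It follows that
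$\E Y^2\le1+2/r$. By~\eqref{eq:chernoff}, whp
$|Y-\E[Y\mid\Gamma]|\le\sqrt{\Lambda/r}$.
\end{proof}

\subsection{Correctness of Algorithm~\ref{alg:main}}

We first show that the forward pass is accurate on average, and then analyze the
backward pass conditioned on it.

\begin{lemma}\label{lem:checkpoints}
For all fixed $j$, $\ell$ and $P$, whp $C_j^{+\ell}(P)\approx f_{\ell_j+\ell}(P)$.
\end{lemma}
\begin{proof}
Let $\ell'=\ell_j+\ell$. The ratio of the two sides is the product, over $i\le j$, of
$C_i^{+(\ell'-\ell_i)}(P)/C_{i-1}^{+(\ell'-\ell_{i-1})}(P)$. By
Theorem~\ref{thm:resample}, each factor is $2\sqrt{\Lambda/r}$-steady given the
earlier blocks. Apply Lemma~\ref{lem:product}, using $r=J\Lambda^3$.
\end{proof}

The \emph{value} of a particle $(P,y)\in B_j$ is $y\,f_{\ell_j}(P)$. A particle is
\emph{light} if its value is at most $2Z/K$. Consider $u\in\Sigma^{n-\ell_j}$ and
$v\in\Sigma^{\ell_j-\ell_{j-1}}$, and put $P=\pre(F,u)$ and $P'=\pre(F,vu)$. Given
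the forward pass, let $\gamma_j(u,v)$ be the probability, over
$z=\Union_k(C_j,P)$ and the table of a walk from $P$, that
\[
z\,\varphi(v)=0\qquad\text{or}\qquad
\frac{\hat Z\,f_{\ell_{j-1}}(P')}{Kz\,\varphi(v)}>\frac{2Z}{K}.
\]
Define
$\mathcal D=\sum_{j,u,v}f_{\ell_{j-1}}(\pre(F,vu))\,\gamma_j(u,v)$.
This is a function of the forward pass.

\begin{lemma}\label{lem:forward}
Whp, $\mathcal D/Z$ is negligible, $\hat Z>0$, and
$C_j^{+(n-\ell_j)}(F)\le2\hat Z$ for all $j$.
\end{lemma}
\begin{proof}
The last two claims follow from Lemma~\ref{lem:checkpoints}. For the first, fix $j$,
$u$ and $v$ with $f_{\ell_{j-1}}(P')>0$. By Lemma~\ref{lem:checkpoints},
Theorem~\ref{thm:union} and Theorem~\ref{thm:walk}(3), whp
\[
\hat Z\approx Z,\qquad z\approx f_{\ell_j}(P),\qquad
\varphi(v)\approx\frac{C_{j-1}(P')}{C_{j-1}^{+|v|}(P)}
\approx\frac{f_{\ell_{j-1}}(P')}{f_{\ell_j}(P)}.
\]
So $\E\gamma_j(u,v)$ is negligible, uniformly in $j$, $u$ and $v$. For each $j$, the
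coefficients in $\mathcal D$ sum to $Z$ by~\eqref{eq:dual}. Thus $\E\mathcal D/Z$ is
negligible, and Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on a forward pass that satisfies Lemma~\ref{lem:forward}.

Consider a particle $(P,y)\in B_j$ with suffix $u$, and fix its $z$. It starts
$Kyz/\hat Z$ walks in expectation. Each returns $v$ with probability $\varphi(v)$ and
then yields a child of weight $\hat Z/(Kz\varphi(v))$. So the children with suffix
$vu$ have expected total weight at most $y$. After averaging over $z$, the light ones
among them have expected total weight exactly $y(1-\gamma_j(u,v))$. By induction,
\begin{equation}\label{eq:weight}
\text{the particles with any given suffix have expected total weight at most }1.
\end{equation}
In particular, $\Est=B_0(I)$ has mean at most $Z$.

Call the initial particle \emph{regular}, and call a light child of a regular
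particle regular. Let $X_j$ be the total value of the regular particles in $B_j$.
Then $X_J=Z$ and $X_0\le\Est$. By the previous paragraph and~\eqref{eq:dual},
$\E X_0\ge Z-\mathcal D$.

Condition on the history up to the choice of all the numbers $z$ in round $j$. The
walks of that round, including the decisions to run the fractional ones, are then
independent. So $X_{j-1}$ is $(2Z/K)$-granular, with conditional mean $X_j-d_j$ for
some $d_j\ge0$. Write $X_{j-1}=X_j-d_j+\xi_j$. Then
\[
\Est-Z=(\Est-X_0)-\sum_jd_j+\sum_j\xi_j .
\]
The quantities $\Est-X_0$ and $\sum_jd_j$ are nonnegative, and each has mean at most
$Z-\E X_0\le\mathcal D$. So whp each is at most $\eps Z/2$. The $\xi_j$ are martingale
differences with $\E\xi_j^2\le(2Z/K)\,\E X_j\le2Z^2/K$. By Chebyshev's inequality,
$|\sum_j\xi_j|>\eps Z/2$ has probability at most $8J/(K\eps^2)\le0.04$. Hence
$|\Est-Z|\le\eps Z$ with probability at least $0.9$ overall.

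It remains to bound the time. The sweeps handle $O(nkm+Jrm)$ entries in expectation,
in $O(n)$ batches. This costs $O((nk+Jr)m\tau)$, including the prefix sums. In each
block, $\Resample$ starts $rm$ walks. By~\eqref{eq:weight} and
Lemma~\ref{lem:forward}, the expected number of walks in round $j$ of the backward
pass is at most
\[
\frac{K}{\hat Z}\sum_uC_j(\pre(F,u))=\frac{K}{\hat Z}\,C_j^{+(n-\ell_j)}(F)\le2K.
\]
Each walk, together with the work done on its result, needs $O(t)$ images, $O(t)$
calls to $\Union_k$ and at most one call to $\Pick$. We run the walks of a block side
by side, and likewise the computations of $\post(R,v)$, so that their images form
$O(t)$ batches. The cost over all blocks is $\Ot(n(rm+K)(\tau+km))$. Since
$k=\Ot(t)$ and $rm+K=\Ot((n/t)(m+\eps^{-2}))$, the total is
\[
\Ot\Big(ntm\tau+(m+\eps^{-2})\big(n^2\tau/t+n^2m\big)\Big).
\]
Taking $t=\lceil\sqrt n\rceil$ and amplifying proves the theorem.
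\end{proof}

\subsection{Correctness of Algorithm~\ref{alg:short}}\label{sec:shortproof}

In the next three lemmas the scales, and hence the hubs and levels, are fixed and
satisfy their defining inequalities.

\begin{lemma}\label{lem:hubs}
The following hold at each layer $i$, for each letter $b$ and each $1\le j\le L$.
\begin{enumerate}
\item There are at most $m^{1-(j-1)/L}$ $(j,b)$-hubs, and $O(m^{1+j/L})$ transitions
of level at most $j$.
\item The group $G$ of a hub $h$ satisfies $f_{i-1}(G)\le16\kappa\,a_i(h)$.
\item If $R'=\post_i^{=j}(R,b)$ is nonempty, then $R$ belongs to a $(j,b)$-hub $h$,
and $a_i(h)\le\low_{f_i}(R')$.
\end{enumerate}
\end{lemma}
\begin{proof}
The groups of one scan are disjoint, and scan $j+1$ misses fewer than $m^{j/L}$
transitions per state and letter. This gives (1). Part (2) holds because
$f_{i-1}(G)\le f_i(h)$.

For (3), note that scan $j$ misses no transition of level $j$. For $j=1$ it misses
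nothing at all, and for $j>1$ this follows from the definition of the level. So if
$(p,b,q)$ has level $j$ and $p\in R$, then $p$ is in the group of a hub scanned no
later than $q$. The hub $h$ to which $R$ belongs is no later than that one. Hence
$a_i(h)\le a_i(q)\le f_i(q)$.
\end{proof}

\begin{lemma}\label{lem:exact}
Fix $j^*$, $\ell^*$ and $P^*$, and put $f^*=f_{\ell^*}(P^*)$. Suppose
that~\eqref{eq:V} and~\eqref{eq:H} are evaluated exactly.
\begin{enumerate}
\item $f^*\le H_{\ell^*}^{j^*}(P^*)\le\kappa f^*$.
\item Let $R$ belong to a $(j,b)$-hub $h$ of layer $i\le\ell^*$ with $a_i(h)>0$.
Adding $(\post_i^{=j}(R,b),x)$ to $V_i^j$ increases $H_{\ell^*}^{j^*}(P^*)$ by at most
$\kappa xf^*/a_i(h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Unfold the recurrence. The summary $H_{\ell^*}^{j^*}$ has one entry of weight $1$,
possibly empty, for each word $w\in\Sigma^{\ell^*}$ and each sequence
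$L\ge\sigma_1\ge\dots\ge\sigma_{\ell^*}\ge\max(j^*,1)$. Put $\sigma_{\ell^*+1}=j^*$.
The set of the entry consists of the last states of those runs on $w$ whose $i$th
transition has level at most $\sigma_i$, with equality whenever
$\sigma_i>\sigma_{i+1}$.

There are at most $\kappa$ sequences. Every run fits one of them: let $\sigma_i$ be
the maximum of $j^*$ and the levels that the run uses at positions $i,\dots,\ell^*$.
This proves (1). By the same unfolding, an entry $(R',x)$ of $V_i^j$ contributes at
most $\kappa x\,\ext_{\ell^*-i}(R',P^*)$. Now (2) follows from
Lemma~\ref{lem:hubs}(3) and Lemma~\ref{lem:low}(b) applied to $f_i$.
\end{proof}

From here on, $O_i^j$ and $H_i^j$ denote the sampled summaries. Their sets all occur
in the exact ones, so $f_i(P)=0$ implies $H_i^j(P)=0$. By Lemma~\ref{lem:hubs}(2),
nothing is lost by skipping the hubs of scale $0$.

\begin{lemma}\label{lem:build}
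In $\Build(\ell)$, for all fixed $j^*$, $\ell^*\le\ell$ and $P^*$, whp
\begin{equation}\label{eq:range}
f_{\ell^*}(P^*)/2\le H_{\ell^*}^{j^*}(P^*)\le2\kappa f_{\ell^*}(P^*).
\end{equation}
Outside an event of negligible probability, the expected running time is
$\Ot(n^{O(L)}m^{2+1/L})$.
\end{lemma}
\begin{proof}
Call a visit \emph{sound} if its $i$, $j$, $P$ and $g$ satisfy
\[
f_i(P)/4\le g\le4\kappa f_i(P)\qquad\text{and}\qquad H_i^j(P)\le2\kappa f_i(P).
\]
A sound visit has $O_i^j(P)\le H_i^j(P)\le8\kappa g$.

The calls to $\Collect$ for one layer read only earlier layers, so we may run them
side by side, in order of $|v|$. For each value of $|v|$ we first draw all the numbers
$g$. Then we make all the roundings in one \emph{round}, and all the trials in a
second round. There are at most $2n^2$ rounds in all.

At any moment, the \emph{exact completion} of the computation is defined as follows.
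Each pending visit $(v,P,y)$ outputs every entry of $H_i^j$ that meets $P$, advanced
along $v$ and with its weight multiplied by $y$. If the visit has already made its
rounding, $c\rho$ takes the place of $y$. Later layers are evaluated exactly
by~\eqref{eq:V}. The \emph{guarded process} follows the algorithm until some visit
turns out to be unsound, and then performs the exact completion before any further
rounding. We analyze this process and then show that whp it agrees with the
algorithm.

\emph{Step 1: the guarded process satisfies~\eqref{eq:range} whp.}
Put $f^*=f_{\ell^*}(P^*)$ and assume $f^*>0$. Let $X$ be the value that
$H_{\ell^*}^{j^*}(P^*)$ would have under the exact completion from the current
moment. Initially $X\in[f^*,\kappa f^*]$, by Lemma~\ref{lem:exact}(1). Starting the
calls for a new layer does not change $X$, because by Lemma~\ref{lem:hubs}(3) each set
with a nonempty image belongs to exactly one hub. Within a layer, $X$ is an affine
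function, with nonnegative coefficients, of the weights of the pending visits and of
the outputs.

A rounding with $g>0$ replaces $y$ by $c\rho$. This has mean $y$, and it is a
nonnegative constant plus $\rho$ times a Bernoulli variable. By
Lemma~\ref{lem:exact}(2), the Bernoulli variable adds to $X$ at most
\[
\rho\cdot H_i^j(P)\cdot\kappa f^*/a\le8\kappa^2f^*/K.
\]
If $g=0$, then $H_i^j(P)=0$ and dropping the visit changes nothing.

By Theorem~\ref{thm:union}(1), the $cd$ trials of a visit give each entry $(R,x)$ of
$O_i^j$ that meets $P$ an expected total weight of $c\rho x$. By~\eqref{eq:H}, the two
recursive visits account exactly for the remaining entries of $H_i^j$. One trial
outputs weight at most $\rho D/d\le a/K$, so it adds at most $\kappa f^*/K$ to $X$.

Thus, given the past, each round replaces $X$ by an $(8\kappa^2f^*/K)$-granular
variable with mean $X$. Recall that $K=n^4\kappa^2\Lambda$. As long as $X\ge f^*/2$,
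inequality~\eqref{eq:chernoff} shows that whp a round changes $X$ by a factor within
$1\pm1/(8n^2)$. So whp $X$ ends in $[f^*/2,\,2\kappa f^*]$.

\emph{Step 2: whp no visit is unsound.}
Fix a call $\Collect(j,\ell',G,a,K)$. For each word $v$, the set $P_v$ with which it
would be visited is determined by the levels. Draw in advance the number $g_v$ that
this visit would use. By Step~1, the identity $O_i^0=H_i^0$ and
Theorem~\ref{thm:union}, each fixed $v$ is unsound with negligible probability.

Condition on the earlier layers and on all the $g_v$. This determines which words are
unsound. Let $c_v$ be the value of $c$ at $v$, or $0$ if the guarded process makes no
rounding at $v$. The weight $y$ that arrives at $v$ has mean at most $1$, and
roundings are made only at sound words. Hence
\[
\E c_v\le\bar c_v:=4\kappa K\,f_{\ell'-|v|}(P_v)/a .
\]
The numbers $\bar c_v$ are not random. Since $P_v\subseteq\pre(G,v)$,
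equation~\eqref{eq:dual} and Lemma~\ref{lem:hubs}(2) give
\begin{equation}\label{eq:visits}
\sum_v\bar c_v\le4\kappa K(n+1)\,f_{\ell'}(G)/a\le64(n+1)\kappa^2K .
\end{equation}
The word $bv$ is visited only if $c_v\ge1$. So the probability that this call makes
an unsound visit is at most
\[
\Pr[\lambda\text{ is unsound}]+\sum_{v,b}\bar c_v\cdot\Pr[bv\text{ is unsound}],
\]
which is negligible. There are $O(mn)$ calls. Therefore whp the algorithm agrees with
the guarded process, and~\eqref{eq:range} follows.

\emph{Step 3: time.}
We count the work done before any unsound visit, and charge it to the units of $c$.
Each unit pays for two images and two calls to $\Union$. It also pays for $d$ trials.
These accept $d\,O_i^j(P)/D\le1+8\kappa$ entries in expectation, and by
Theorem~\ref{thm:union}(1) they take expected time $\Ot(\kappa m)$. By
Lemma~\ref{lem:hubs}(1), advancing an accepted entry, finding its hub and storing it
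costs $O(nm^{1+j/L})$.

By~\eqref{eq:visits}, a call with parameter $j$ therefore costs
$\Ot(n^{O(L)}m^{1+j/L})$. There are at most $2m^{1-(j-1)/L}$ such calls per layer,
which gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Suppose the scales of the layers below $\ell$ are correct, and condition on them. The
call $\Build(\ell-1)$ uses fresh randomness, so Lemma~\ref{lem:build} applies.
Together with Theorem~\ref{thm:union}, it shows that whp each answer used for
$a_\ell(P)$ is between $1/4$ and $4\kappa$ times $f_{\ell-1}(\pre(P,b))$.
By~\eqref{eq:dual}, $a_\ell(P)$ is then a scale. Hence whp all scales are correct.

Now guard the last call to $\Collect$ as in the proof of Lemma~\ref{lem:build}. Since
$f_n(F)\le16\kappa\,a_n(F)$, Steps~2 and~3 apply with $K=n^4\kappa^2\Lambda/\eps^2$.
So whp all its visits are sound, and it costs $\Ot(n^{O(L)}m^2\eps^{-2})$.

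Let $X$ be the total weight that this call would output under the exact completion.
We have $H_i^L=f_i$ whatever was sampled, so initially $X=Z$. At a sound visit, a
rounding has granularity $\rho f_i(P)\le4a/K\le4Z/K$, and a trial has granularity at
most $Z/K$. There are at most $4n$ rounds. By~\eqref{eq:chernoff}, whp each of them
changes $X$ by a factor within $1\pm\eps/(8n)$. So whp $|\Est-Z|\le\eps Z$.

The remaining work consists of $n+1$ calls to $\Build$, and $\Ot(m^2)$ time per layer
for scales and scans. Amplification completes the proof.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

We have lowered the cost of approximating \#NFA from $\Ot(m^3n^2\eps^{-2})$ to
$\Ot((m+\eps^{-2})(m^{\omega-1}n^{3/2}+mn^2))$, and we have shown that any exponent of
$m$ above $2$ is attainable with a polynomial dependence on $n$. We do not know
whether one algorithm can achieve $\Ot(m^2n^2)$ for constant $\eps$ and all $n$.
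Theorem~\ref{thm:main} does so when $n\ge m^{2(\omega-2)}$.

Lowering the remaining factor $n^2$ would have consequences for the dependence on the
tolerance. If an automaton accepts $Z$ words, all of length $d$, then its Kleene star
has $Z^p$ words of length $pd$, and a $2$-approximation of $Z^p$ gives a
$2^{1/p}$-approximation of $Z$. A bound of $n^{2-c}\poly(m)$ for constant tolerance
would thus give a dependence of $\eps^{-2+c}$ for \#NFA, and so also for counting the
models of a DNF formula.

Finally, we have not tried to optimize logarithmic factors. They would need attention
before either scheme could be implemented.

\end{document}
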